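\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\st}{\tilde{\tau}}
\newcommand{\snu}{\tilde{\nu}_\tau}
\newcommand{\ms}{\tilde{m}}
\newcommand{\Pb}{\bar{P}_\tau}
\newcommand{\tb}{\tan\beta}
\begin{document}

\begin{center}
{\Large\bf A Sum Rule for the Tau Polarization in Scalar Tau Decay:
$\tb$ without Neutralino Masses and Mixings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Existing determinations of $\tb$ from the $\tau$ polarization in scalar tau
($\st$) decay require the neutralino mixing matrix. We show that this matrix
drops out when the decay channels are summed with the weight $1/E_\tau^2$,
where $E_\tau$ may be taken in any frame. For a $\st$ heavier than the
neutralinos, the weighted polarization and the $\st$ mixing angle give $\tb$
in closed form at tree level, for arbitrary neutralino masses, mixings and CP
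phases. We bound the error caused by a wino that is too heavy to appear in the
decay, and express the observable through the energies of the hadrons from
$\tau$ decay.
\end{abstract}

\section*{1) Introduction}

In the Minimal Supersymmetric Standard Model (MSSM) \cite{HK}, the ratio $\tb$
of the two Higgs vacuum expectation values sets the size of the $\tau$ and $b$
Yukawa couplings. Its value is hard to measure if it is large, because the
chargino and neutralino mass matrices then hardly depend on it.

Nojiri \cite{N1,N2} proposed to measure it at an $e^+e^-$ collider through the
polarization $P_\tau$ in $\st\to\tau\chi^0_1$. The gaugino component of
$\chi^0_1$ conserves the chirality of the lepton. The higgsino component flips
it, with a strength $Y_\tau\propto1/\cos\beta$. What $P_\tau$ measures is thus
a product of $Y_\tau$ and a ratio of neutralino mixing elements. In
Ref.~\cite{N2} that ratio is fixed with selectron data, real parameters and
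the GUT relation between the gaugino masses, up to a discrete ambiguity in
$\mu$. The method is expected there to fail when a gaugino-like channel is
open and dominates.

The proposal was developed in Ref.~\cite{NFT}. Boos et al.\ \cite{Boos} treated
general $\st$ mixing and all neutralino channels, and found $\tb=22\pm2$ at a
reference point with $\tb=20$, taking the mixing matrix as known. CP phases
change both the branching ratios and $P_\tau$ \cite{Bartl,GGK}, and
Ref.~\cite{Bartl} extracts the parameters together within the complex MSSM.
The measurement of $P_\tau$ has been studied in full detector simulation
\cite{Bechtle}, and $\st$ pair production remains a benchmark for future
colliders \cite{NBL}. All of these determinations of $\tb$ take the neutralino
mixing as an input or fit it within a given mass matrix.

In this paper we remove that requirement for a $\st$ heavier than the
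neutralinos. Let each $\tau$ from $\st$ decay be counted with the weight
$1/E^2$, where $E$ is its laboratory energy, and let $\Pb$ be the resulting
average polarization. For a right-handed $\st$ we find
\begin{equation}\label{main}
\frac{1}{\cos\beta}=\frac{2m_Z\sin\theta_W}{m_\tau}
\sqrt{\frac{1-\Pb}{1+\Pb}}\;.
\end{equation}
No sparticle mass, mixing element or phase appears, and the production process
is irrelevant. The formula holds unchanged if further states, such as a
singlino, mix with the neutralinos. It also holds when the bino channel
dominates the decay. There are similar formulas for a mixed $\st$ and for the
tau sneutrino.

Two of the ingredients are known. Closure of the neutralino states gives sum
rules for production cross sections at asymptotic energy \cite{CKMZ}, and
Ref.~\cite{Boos} invokes unitarity to argue that some channel must have a
sizable higgsino component. Kawabata et al.\ \cite{KSSY} showed that
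$\langle1/E^2\rangle$ is boost invariant in a two-body decay, and considered
such observables for mass measurements. The point of the present paper is that
the same weight cancels the mass dependence of the $\st$ partial widths, so
that closure applies exactly at finite masses. To our knowledge the resulting
determination of $\tb$ is new.

Section 2 fixes the notation. In section 3 we derive the sum rule and treat
closed channels. Section 4 deals with its measurement.

\section*{2) The Model}

We write $s_W=\sin\theta_W$, $c_\beta=\cos\beta$ and so on, with
$\tb=\langle H_2^0\rangle/\langle H_1^0\rangle$. The superpotential term
$Y_\tau H_1\!\cdot\!L\,E^c$ gives $Y_\tau=gm_\tau/(\sqrt2m_Wc_\beta)$. It is
convenient to measure all couplings in units of $G=(g^2+g'^2)/2$:
\begin{equation}\label{ydef}
y\equiv\frac{Y_\tau^2}{G}=\frac{m_\tau^2}{m_Z^2c_\beta^2},\qquad
\frac{2g'^2}{G}=4s_W^2,\qquad \frac{g^2}{G}=2c_W^2 .
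\end{equation}
A measurement of $y$ is a measurement of $\tb$.

In the basis $(\tilde B,\tilde W_3,\tilde H_1^0,\tilde H_2^0)$ the neutralino
mass matrix is
\begin{equation}\label{MN}
{\cal M}_N=\begin{pmatrix}
M_1&0&-m_Zs_Wc_\beta&m_Zs_Ws_\beta\\
0&M_2&m_Zc_Wc_\beta&-m_Zc_Ws_\beta\\
-m_Zs_Wc_\beta&m_Zc_Wc_\beta&0&-\mu\\
m_Zs_Ws_\beta&-m_Zc_Ws_\beta&-\mu&0
\end{pmatrix},
\end{equation}
where $M_1$, $M_2$ and $\mu$ are independent complex numbers. A unitary matrix
$N$ gives $N^*{\cal M}_NN^\dagger={\rm diag}(m_k)$ with $m_k\ge0$. The unitary
matrices $U$ and $V$ diagonalize the chargino mass matrix in the usual
convention \cite{HK}.

The sum rules use only the unitarity of $N$, $U$ and $V$. The matrix
\eqref{MN} may therefore be replaced by any symmetric matrix of any size,
provided that the additional fermions have no direct coupling to a lepton and
a slepton. We shall say when the explicit form \eqref{MN} is used.

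Let $\st$ be either mass eigenstate of the scalar tau, with mass $\ms$ and
total width $\Gamma$. It enters the chiral fields as
\begin{equation}
\st_L=c_\tau\,\st+\dots,\qquad \st_R=s_\tau e^{i\phi}\,\st+\dots,\qquad
c_\tau^2+s_\tau^2=1,
\end{equation}
with $c_\tau,s_\tau\ge0$. The polarized pair production cross sections
determine $c_\tau^2$ \cite{N1,Boos}, but carry no direct information on $\phi$
\cite{Bartl}. In the real MSSM, $\phi$ reduces to the sign of the mixing angle.

We work at tree level and in the narrow width approximation, and assume that
R parity and lepton flavor are conserved. The $\tau$ mass is neglected in the
$\st$ decay kinematics, except in one estimate at the end of section 3.
Helicities refer to the $\tau^-$; charge conjugate decays are included with the
opposite helicity.

\section*{3) $\st$ decay}

In two-component notation the interaction with the neutralinos is
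${\cal L}=\sum_k(a_k^L\,\st^*\tau_L+a_k^R\,\st\,\tau_R^c)\chi_k^0+{\rm h.c.}$,
where \cite{N1,Bartl}
\begin{equation}\label{coup}
\begin{split}
a_k^L&=\frac{c_\tau}{\sqrt2}\,(gN_{k2}^*+g'N_{k1}^*)
       -s_\tau e^{-i\phi}\,Y_\tau N_{k3}^*,\\
a_k^R&=-\sqrt2\,g's_\tau e^{i\phi}N_{k1}^*-c_\tau Y_\tau N_{k3}^* .
\end{split}
\end{equation}
The squared amplitude for a $\tau$ of helicity $h=L,R$ is
$|a_k^h|^2(\ms^2-m_k^2)$. The branching ratio is therefore
\begin{equation}\label{BR}
B_k^h=\frac{|a_k^h|^2E_k^2}{4\pi\ms\Gamma},\qquad
E_k=\frac{\ms^2-m_k^2}{2\ms},
\end{equation}
where $E_k$ is the $\tau$ energy in the $\st$ rest frame. Apart from the
coupling, the channels differ only by the factor $E_k^2$. We divide it out and
define
\begin{equation}\label{Sdef}
S_h=\sum_{k\ {\rm open}}\frac{B_k^h}{E_k^2}
=\frac{1}{4\pi\ms\Gamma}\sum_{k\ {\rm open}}|a_k^h|^2 .
\end{equation}
In terms of the branching ratio $B_k=B_k^L+B_k^R$ and the polarization $P_k$ of
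each channel, the weighted polarization is
\begin{equation}\label{Pdef}
\Pb=\frac{S_R-S_L}{S_R+S_L}=\frac{\sum_kB_kP_k/E_k^2}{\sum_kB_k/E_k^2},
\qquad r\equiv\frac{S_L}{S_R}=\frac{1-\Pb}{1+\Pb}.
\end{equation}
The total width cancels, so decays into charginos or bosons do not affect
$\Pb$.

Suppose first that all neutralino channels are open. Since
$\sum_kN_{ki}^*N_{kj}=\delta_{ij}$, every interference term in the squares of
Eq.~\eqref{coup} sums to zero, and the phases disappear with them:
\begin{equation}\label{closure}
\sum_k|a_k^L|^2=G\,(c_\tau^2+s_\tau^2y),\qquad
\sum_k|a_k^R|^2=G\,(4s_W^2s_\tau^2+c_\tau^2y).
\end{equation}
This gives the sum rule and its inverse,
\begin{equation}\label{sumrule}
r=\frac{c_\tau^2+s_\tau^2\,y}{4s_W^2s_\tau^2+c_\tau^2\,y},\qquad\quad
\frac{m_\tau^2}{m_Z^2\cos^2\beta}
=\frac{4s_W^2s_\tau^2\,r-c_\tau^2}{s_\tau^2-c_\tau^2\,r}.
\end{equation}
Eq.~\eqref{main} is the case $s_\tau=1$. The only sparticle parameter in
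Eq.~\eqref{sumrule} is $c_\tau^2$, which is just what the production cross
section provides. In a single channel, by contrast, $P_k$ contains terms linear
in $s_\tau c_\tau e^{i\phi}$.

The derivative $dr/dy$ is proportional to $4s_W^2s_\tau^4-c_\tau^4$. The
solution for $\tb$ is therefore unique, except at the one mixing angle
$c_\tau^2/s_\tau^2=2s_W$, which is close to maximal mixing. Near that angle
one can use the decays $\st\to\nu_\tau\chi_j^-$ if they are all open. Their
couplings have modulus $|gc_\tau U_{j1}-Y_\tau s_\tau e^{i\phi}U_{j2}|$, and
Eq.~\eqref{BR} applies to them too. With $S_\nu$ defined as in
Eq.~\eqref{Sdef}, the unitarity of $U$ gives
\begin{equation}
\frac{S_\nu}{S_L}=\frac{2c_W^2c_\tau^2+s_\tau^2y}{c_\tau^2+s_\tau^2y},
\end{equation}
which is strictly monotonic in $y$ whenever $s_\tau c_\tau\neq0$.

For the tau sneutrino even the mixing angle is absent. The couplings for
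$\snu\to\tau^-\chi_j^+$ have modulus $g|V_{j1}|$ for $\tau_L$ and
$Y_\tau|U_{j2}|$ for $\tau_R$ \cite{Bartl}. If all chargino channels are open,
their squares sum to $g^2$ and $Y_\tau^2$. Hence
\begin{equation}\label{snu}
\frac1{\cos\beta}=\frac{\sqrt2\,m_W}{m_\tau}\sqrt{\frac{1+\Pb}{1-\Pb}}
\qquad(\snu\to\tau\chi^+).
\end{equation}

The response of $\Pb$ to $\tb$ is the same everywhere in the neutralino
parameter space. Differentiating Eq.~\eqref{main} or \eqref{snu}, we find
\begin{equation}\label{sens}
\frac{\delta\tb}{\tb}=\frac{\delta\Pb}{(1-\Pb^2)\sin^2\beta}.
\end{equation}
Here and below we take $s_W^2=0.23$, $m_Z=91.19$~GeV and $m_\tau=1.777$~GeV.
For $\st_R$ and $\tb=10,\,20,\,50$ one has $\Pb=0.92,\,0.72,\,-0.02$, and the
factor multiplying $\delta\Pb$ is $6.6,\,2.1,\,1.0$. These numbers also apply
when the neutralinos are almost pure bino and higgsino states. Each $P_k$ is
then close to $\pm1$ and says little about $\tb$. The information lies in the
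relative rates, which $\Pb$ retains.

The sum rule can be checked against published numbers. At the reference point
of Ref.~\cite{Boos}, the heavier state $\st_2$ has a mass of 305~GeV and decays
to all four neutralinos. The entries $m_k$, $B_k$ and $P_k$ below are from
Tables 2 and 6 of that paper.
\begin{center}
\begin{tabular}{cccccc}
\hline
$k$&$m_k$ [GeV]&$B_k$&$P_k$&$E_k$ [GeV]&$B_k/E_k^2$ [TeV$^{-2}$]\\
\hline
1&78&0.04&$+0.11$&142.5&1.97\\
2&126&0.43&$-0.84$&126.5&26.88\\
3&152&0.05&$+0.72$&114.6&3.81\\
4&240&0.07&$-0.93$&58.1&20.76\\
\hline
\end{tabular}
\end{center}
Eq.~\eqref{Pdef} gives $\Pb=-0.729$. The quoted mixing angle, $1.492$,
corresponds to $s_\tau^2=0.0062$ for $\st_2$. Eq.~\eqref{sumrule} then gives
$\tb=19.9$, with an uncertainty of about one unit from the rounding of the
entries. The input value is 20, and we have used no element of $N$.

In the MSSM the same data also give $|M_1|$ and $|\mu|$. Let
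$T_h=\sum_kB_k^h/E_k$, and take $\st=\st_R$ with all channels open. By
Eq.~\eqref{BR}, $T_h/S_h$ is the average of $E_k$ with the weights
$|N_{k1}|^2$ for $h=R$ and $|N_{k3}|^2$ for $h=L$. Using
$\sum_km_k^2|N_{kj}|^2=({\cal M}_N^\dagger{\cal M}_N)_{jj}$ and
Eq.~\eqref{MN}, we obtain
\begin{equation}
|M_1|^2=\ms^2-m_Z^2s_W^2-2\ms\,\frac{T_R}{S_R},\qquad
|\mu|^2=\ms^2-m_Z^2c_\beta^2-2\ms\,\frac{T_L}{S_L}.
\end{equation}

We now turn to closed channels, for which we use the explicit matrix
\eqref{MN}. Fix a neutralino of mass $m=m_k$ and put $v_j=N_{kj}^*$, so that
${\cal M}_Nv=m\,v^*$. With $z=c_Wv_2-s_Wv_1$ and
$\zeta=c_\beta v_3-s_\beta v_4$, the four rows read
\begin{equation}\label{rows}
\begin{aligned}
M_1v_1-m_Zs_W\zeta&=m\,v_1^*,\qquad&
M_2v_2+m_W\zeta&=m\,v_2^*,\\
m_Zc_\beta z-\mu v_4&=m\,v_3^*,&
-m_Zs_\beta z-\mu v_3&=m\,v_4^*.
\end{aligned}
\end{equation}
Take the complex conjugate of the third equation, multiply it by $m$ and
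insert the fourth. Then do the same with the two equations exchanged. The
result is
\begin{equation}\label{v3}
\begin{split}
(m^2-|\mu|^2)\,v_3&=m_Z\,(m\,c_\beta z^*+\mu^*s_\beta z),\\
(m^2-|\mu|^2)\,v_4&=-m_Z\,(m\,s_\beta z^*+\mu^*c_\beta z),\\
(m^2-|\mu|^2)\,\zeta&=m_Z\,(m\,z^*+\mu^*z\sin2\beta),
\end{split}
\end{equation}
where the last line follows from the first two. Closed expressions for $N$ are
well known \cite{CKMZ}. The advantage of Eq.~\eqref{v3} is that $M_1$ and
$M_2$ do not appear.

Suppose that the sums \eqref{Sdef} miss some neutralinos, all with
$m_k\ge\Lambda>\max(|\mu|,|M_1|)$. If exactly the closed channels are missed,
we can take $\Lambda=\ms$. A smaller $\Lambda$ allows one to omit a channel
near threshold as well. The first of Eqs.~\eqref{rows} gives
$(m-|M_1|)|v_1|\le m_Zs_W|\zeta|$. A function $(Am+B)/(m^2-|\mu|^2)$ with
$A,B\ge0$ decreases for $m>|\mu|$. By Eq.~\eqref{v3}, each missing state thus
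obeys $|N_{kj}|\le\delta_j|z_k|$ for $j=1,3,4$, where
\begin{equation}\label{delta}
\delta_1=\frac{m_Z^2s_W\,(\Lambda+|\mu|\sin2\beta)}
{(\Lambda-|M_1|)(\Lambda^2-|\mu|^2)},\qquad
\delta_3=\frac{m_Z\,(\Lambda c_\beta+|\mu|s_\beta)}{\Lambda^2-|\mu|^2},
\end{equation}
and $\delta_4$ is $\delta_3$ with $c_\beta$ and $s_\beta$ exchanged. Unitarity
gives $\sum_k|z_k|^2=1$, so the missing weights
$\epsilon_j=\sum_{\rm missing}|N_{kj}|^2$ satisfy $\epsilon_j\le\delta_j^2$.
For $\st_R$ we have exactly $4s_W^2r=y(1-\epsilon_3)/(1-\epsilon_1)$. For
$\delta_1,\delta_3<1$ it follows that
\begin{equation}\label{bound}
\sqrt{1-\delta_1^2}\;\le\;
\frac{1/\cos\beta}{(2m_Zs_W/m_\tau)\sqrt r}
\;\le\;\frac1{\sqrt{1-\delta_3^2}}\;.
\end{equation}
This holds for every $M_2$ and all phases, and it requires only upper limits on
$|\mu|$ and $|M_1|$. For example, take $\Lambda=500$~GeV, $|\mu|\le200$~GeV,
$|M_1|\le250$~GeV and $\tb\ge5$. Then $\delta_1^2<0.002$ and
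$\delta_3^2<0.017$, so Eq.~\eqref{main} gives $\tb$ to better than 1\%, however
heavy the wino is.

The argument extends to a mixed $\st$. Let
$\delta^2=\delta_1^2+\delta_3^2+\delta_4^2<1/2$. Every missing state has
$|N_{k2}|^2\ge1-\delta^2>1/2$, so there is at most one, $\chi_4^0$. If it is
missing, the terms to be subtracted from Eq.~\eqref{closure} are bounded by
\begin{equation}
\begin{split}
|a_4^R|/\sqrt G&\le2s_Ws_\tau\delta_1+c_\tau\sqrt y\,\delta_3,\\
\Bigl|\,|a_4^L|/\sqrt G-c_Wc_\tau\Bigr|&\le
c_\tau(s_W\delta_1+c_W\delta^2)+s_\tau\sqrt y\,\delta_3 .
\end{split}
\end{equation}
These follow from Eq.~\eqref{coup}, the triangle inequality and
$1-|N_{42}|\le\delta^2$. Up to these errors, the only change is the replacement
$c_\tau^2\to s_W^2c_\tau^2$ in the numerator of $r$ in Eq.~\eqref{sumrule}.

At the other extreme only $\chi_1^0$ is open. For $\st_R$ we then have
$r=y|N_{13}|^2/(4s_W^2|N_{11}|^2)$, which is the formula of Ref.~\cite{N2}.
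Closure is of no help here, but Eq.~\eqref{v3} still removes $M_1$ and the
phases. Let $m=m_1$ be smaller than $|\mu|$ and $|M_2|$. The second of
Eqs.~\eqref{rows} and the last of Eqs.~\eqref{v3} give $c_W|v_2|\le\xi|z|$,
with $\xi$ as defined below. Hence $s_W|v_1|/|z|$ differs from 1 by at most
$\xi$. The first of Eqs.~\eqref{v3} gives
\[
\sqrt r=\frac{m_\tau\,|m\,z^*+\mu^*z\tb|}{2s_W|v_1|\,(|\mu|^2-m^2)},
\]
and $|m\,z^*+\mu^*z\tb|/|\mu z|$ differs from $\tb$ by at most $m/|\mu|$.
Therefore
\begin{equation}\label{single}
\begin{gathered}
|\tb-t_0|\le\xi\,t_0+\frac m{|\mu|},\\
t_0=\frac{2(|\mu|^2-m^2)}{m_\tau|\mu|}\sqrt r,\qquad
\xi=\frac{m_W^2\,(m+|\mu|\sin2\beta)}{(|M_2|-m)(|\mu|^2-m^2)} .
\end{gathered}
\end{equation}
For $m=100$~GeV, $|\mu|=200$~GeV, $|M_2|\ge1$~TeV and $\tb\ge5$, one has
$\xi<0.043$. Unlike Eq.~\eqref{main}, this estimate needs $|\mu|$ as an input.
It is also affected by $\st$ mixing at first order, and it loses its
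sensitivity when the higgsinos are heavy.

Finally we estimate the effect of the $\tau$ mass. Let $p_k$ be the $\tau$
momentum in the $\st$ rest frame and $X_k=\ms^2-m_k^2-m_\tau^2$. The exact
helicity widths \cite{Bartl} give
\begin{equation}
\frac{B_kP_k}{p_k^2}=\frac{|a_k^R|^2-|a_k^L|^2}{4\pi\ms\Gamma},\qquad
\frac{2\ms B_k}{p_kX_k}=\frac{|a_k^R|^2+|a_k^L|^2+I_k}{4\pi\ms\Gamma},
\end{equation}
where the interference term obeys $|I_k|\le4m_\tau m_k|a_k^La_k^R|/X_k$. If
these weights are used in Eq.~\eqref{Pdef}, the numerator is exact. The
denominator has a relative error of at most $\max_k2m_\tau m_k/X_k$, which is
small unless a channel is close to threshold.

\section*{4) Measurement of $\Pb$}

If the neutralino masses are known and the channels can be separated, $\Pb$
follows from Eq.~\eqref{Pdef} and the usual measurements of $B_k$ and $P_k$.
We now show that in principle neither is necessary.

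Consider a slepton with velocity $\vec v$ and Lorentz factor $\gamma$. A $\tau$
emitted along $\vec n$ in the laboratory has the energy
$E=E_k/[\gamma(1-\vec v\cdot\vec n)]$, and its helicity is unchanged by the
boost. The solid angles in the rest frame and in the laboratory are related by
$d\Omega^*=(E/E_k)^2d\Omega$. The decay is isotropic at rest, so the number of
$\tau$ leptons per slepton is $dn_k^h=B_k^h\,d\Omega^*/4\pi$. Hence
\begin{equation}\label{iso}
\sum_k\frac{dn_k^h}{E^2}=S_h\,\frac{d\Omega}{4\pi}.
\end{equation}
For one channel, the integral over all angles is the identity of
Ref.~\cite{KSSY}. Eq.~\eqref{iso} says more: the weighted angular distribution
is isotropic in the laboratory, for every $\vec v$.

Now let the $\tau$ be accepted with an efficiency $\varepsilon(\vec n,X)$. Here
$X$ stands for the slepton momentum and for everything in the event that does
not come from this slepton. A scalar has no spin correlation with the rest of
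the event, so Eq.~\eqref{iso} holds at each fixed $X$. For ${\cal N}$ produced
sleptons, the expected sum of $1/E^2$ over accepted $\tau$ leptons of helicity
$h$ is then
\begin{equation}\label{acc}
{\cal N}A\,S_h,\qquad
A=\Bigl\langle\int\frac{d\Omega}{4\pi}\,\varepsilon(\vec n,X)\Bigr\rangle_X .
\end{equation}
The factor ${\cal N}A$ cancels in $\Pb$. The luminosity, the cross section,
beamstrahlung, initial state radiation and cuts on polar angles or acoplanarity
all drop out. Cuts on the missing momentum or on the neutralino decay products
do not, and have to be corrected for. The sample must contain a single slepton
species, and secondary $\tau$ leptons from cascades must be removed.

The energy $E$ is not observed, but it can be traded for hadron energies. In
the decay $\tau\to{\rm hadrons}+\nu_\tau$, let $a$ be the squared hadronic mass
in units of $m_\tau^2$, and let $x$ be the fraction of $E$ carried by the
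hadrons. In the collinear limit, the normalized distribution for helicity
$h=\pm1$ (that is, $R$ or $L$) is \cite{tau}
\begin{equation}\label{xdist}
\frac{dn}{dx}=\frac1{1-a}\left[1+h\,\alpha\,\frac{2x-1-a}{1-a}\right],
\qquad a\le x\le1 .
\end{equation}
Here $\alpha=1$ for a single pion, and $\alpha=(1-2a)/(1+2a)$ for a system $V$
of spin one such as $\rho$ or $a_1$.

For the pion, Eq.~\eqref{xdist} is a linear function of $E_\pi=xE$ with slope
$2h/[(1-a)^2E^2]$. The linearity of the soft pion spectrum is known for a
single channel \cite{N1,Boos}. We see that its slope carries exactly the weight
that the sum rule requires. Let all $\tau$ energies lie between $E_{\min}$ and
$E_{\max}$; rough limits suffice. Choose a window of center $w$ and width
$\Delta$ inside $[aE_{\max},E_{\min}]$. Give each pion the weight
\begin{equation}\label{u}
u=6(1-a)^2\,(E_\pi-w)/\Delta^3
\end{equation}
in the window, and zero outside. The constant part of the spectrum integrates
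to zero, and $\int(E_\pi-w)E_\pi\,dE_\pi=\Delta^3/12$ over the window. The
average of $u$ at fixed $E$ and $h$ is therefore $h/E^2$.

For the spin-one system we use the weight $a/E_V^2$. Integrating
Eq.~\eqref{xdist} gives the average $[1-h\kappa(a)]/E^2$, where
\begin{equation}
\kappa(a)=\frac{1-2a}{1+2a}\;\frac{1-a^2+2a\ln a}{(1-a)^2}.
\end{equation}
This is $0.23$ at the $\rho$ mass and vanishes at $a=1/2$. The energy threshold
in this mode must lie below $aE_{\min}$. By rotational invariance the hadronic
mass spectrum does not depend on $h$, so we may replace $\kappa$ by its average
$\bar\kappa$ over that spectrum.

Let $W_\pi$ and $W_V$ be the sums of the two weights over the sample, each
divided by the $\tau$ branching ratio and the (constant) identification
efficiency of its mode. By Eq.~\eqref{acc}, their expectation values are
\[
\langle W_\pi\rangle={\cal N}A\,(S_R-S_L),\qquad
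\langle W_V\rangle={\cal N}A\,[S_R+S_L-\bar\kappa(S_R-S_L)].
\]
We arrive at
\begin{equation}\label{vis}
\Pb=\frac{\langle W_\pi\rangle}
{\langle W_V\rangle+\bar\kappa\,\langle W_\pi\rangle}.
\end{equation}
Eqs.~\eqref{main} and \eqref{vis} give $\tb$ from the hadron energies and masses
alone, with no assignment of events to neutralino channels.

This independence has a statistical cost, which is easily found in a simple
limit. Take neutralinos much lighter than the $\st$, a fixed slepton rapidity
$\eta$, full acceptance and a massless pion. Use the window $[0,E_{\min}]$ with
$E_{\min}=E_*e^{-\eta}$ and $E_*=\ms/2$. In the window the normalized pion
spectrum is
\[
f(E_\pi)=\frac{(1-\Pb)\,\eta}{E_*\sinh\eta}+\frac{2\Pb E_\pi}{E_*^2},
\]
and $\langle u^2\rangle=3f(E_{\min}/2)/E_{\min}^3$. For a total of $N_\pi$
decays $\tau\to\pi\nu_\tau$, the Poisson error of $W_\pi$ is therefore given by
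\begin{equation}
\left[\frac{\delta W_\pi}{{\cal N}(S_R+S_L)}\right]^2
=\frac{3e^{3\eta}}{N_\pi}
\left[(1-\Pb)\frac{\eta}{\sinh\eta}+\Pb\,e^{-\eta}\right].
\end{equation}
For $\sqrt s=2.5\,\ms$ and $\Pb=0.72$ the error is $3.9/\sqrt{N_\pi}$. This is a
little over twice the error on $P_\tau$ that Ref.~\cite{Boos} obtains, for the
same $N_\pi$, by fitting the whole pion spectrum of one channel with known
masses. The error grows quickly if a channel near threshold narrows the window,
and the resolved form \eqref{Pdef} is then preferable. We do not claim a
smaller statistical error than that of a global fit which assumes the mass
matrix \eqref{MN}.

We have not studied backgrounds or detector effects, and we have not computed
radiative corrections. As in the earlier work, the quantity directly measured
is $Y_\tau$ in units of a gauge coupling, and its conversion to $\tb$ is subject
to the usual threshold corrections to $m_\tau$.

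In summary, the $\tau$ polarization weighted with $1/E^2$ obeys a tree-level
sum rule that gives $\tb$ in closed form, independently of the neutralino
masses, mixings and CP phases. It is exact when all neutralino channels are
open. In the MSSM it holds with the error bound \eqref{bound} when only the
bino and higgsino channels of $\st_R$ are open, and this includes the
gaugino-dominated decays for which the original method was expected to fail.
If the bino or higgsino channels are closed, outside information on the
neutralinos is still needed, although Eq.~\eqref{single} reduces it. Since the
sum rule does not rely on the neutralino mass matrix, comparing its value of
$\tb$ with that of a global fit would test the matrix itself.

\end{document}
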